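\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Admissibility of Conditional Tests in an Instrumental Variables Regression With Heteroskedastic and Autocorrelated Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies two tests for the structural parameter in the over-identified instrumental variables model with known error variance. The conditional integrated likelihood (CIL) test and the conditional likelihood ratio (CLR) test are both invariant, and both are limits of weighted-average power tests. We show that admissibility separates them. The CIL test is admissible among all tests, for every number of instruments, variance matrix, and significance level. The CLR test is inadmissible at every level whenever the variance of the moment conditions changes with the structural parameter by more than a scalar factor. For such variance matrices, which have full Lebesgue measure, we construct a similar test with strictly higher power than CLR at every alternative.
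\end{abstract}

\section{Introduction}

No test is uniformly most powerful in an instrumental variables (IV) regression with several, possibly weak, instruments. A minimal requirement for a test is then admissibility: no competitor should lower one error probability without raising another.

For heteroskedastic and autocorrelated (HAC) errors, Moreira, Sharifvaghefi, and Ridder (2020), hereinafter MSR, introduce the conditional integrated likelihood (CIL) test. Their Theorem 3 states that it is invariant and is a limit of weighted-average power (WAP) similar tests. Their weight is improper, so admissibility does not follow. They defer that question to separate work, and we are not aware of a published answer. The main rival is the conditional likelihood ratio (CLR) test of Moreira (2003), extended to HAC errors by Andrews and Mikusheva (2016) and Moreira and Moreira (2019). Moreira, Ridder, and Sharifvaghefi (2026) show that the gap between its power and size tends to one whenever this is possible for any test.

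The closest admissibility results concern proper weights. Chernozhukov, Hansen, and Jansson (2009) prove that WAP similar tests are admissible in the homoskedastic model, and that the CLR test is a limit of such tests. Moreira and Moreira (2013, 2019) and Montiel Olea (2020) develop this theory further and cover HAC errors. Andrews and Mikusheva (2022a) study WAP similar tests and diffuse limits of Gaussian priors in GMM. Whether a limiting test is itself admissible is a different question.

We answer it for the CIL test, and for the CLR test outside an explicit null set of variance matrices. Theorem \ref{thm:cil} shows that the CIL test is always admissible. It also shows that the test is the unique maximizer of WAP among similar tests for the improper invariant weight itself, when tests are compared through differences in power. Theorem \ref{thm:clr} shows that the CLR test is inadmissible unless the variance is a Kronecker product plus a skew term. The CLR test has both of the properties in MSR's theorem, so admissibility is a strict addition to them.

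The first proof uses the method of Blyth (1951). The second starts from the fact that the likelihood can have two global maxima, which creates corners in the CLR acceptance region. It is related in spirit to Andrews and Mikusheva (2022b), who derive inadmissibility of GMM estimators from their discontinuity in the moments. Corners alone do not make a test inadmissible, as the results of Birnbaum (1955) and Stein (1956) on convex acceptance regions show. Our construction also uses the restrictions that the IV model places on the alternative.

Section \ref{sec:model} sets up the model and the tests. Sections \ref{sec:cil} and \ref{sec:clr} state the results for the CIL and CLR tests. Section \ref{sec:conc} describes what remains open. The appendices contain the proofs.

\section{The IV Model and Statistics}\label{sec:model}

\subsection{The HAC-IV Model}

There are $k\geq 2$ instruments. As in MSR, we observe a $k\times 2$ normal matrix $R$ with mean $\mu(\beta,1)$, where $\mu\in\R^k$ and $\beta\in\R$. The variance $\Sigma$ of $vec(R)$ is known and positive definite. We test $H_0:\beta=\beta_0$ against $H_1:\beta\neq\beta_0$ at level $\alpha\in(0,1)$.

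Let $\Delta=\beta-\beta_0$, $R_1=R(1,-\beta_0)'$, and $R_2=R(0,1)'$. Write $\Sigma_0$ for the variance of $(R_1',R_2')'$, and $\Sigma_{ij}$ and $\Sigma^{ij}$ for the $k\times k$ blocks of $\Sigma_0$ and $\Sigma_0^{-1}$. The statistics
\[
S=\Sigma_{11}^{-1/2}R_1\quad\text{and}\quad T=(\Sigma^{22})^{-1/2}(\Sigma^{21}R_1+\Sigma^{22}R_2)
\]
are a one-to-one transformation of $R$. The vector $X=(S,T)$ is $N(\theta,I_{2k})$, with
\begin{equation}\label{eq:theta}
\theta=(\Delta Gm,\;m+\Delta Hm),
\end{equation}
where $m=(\Sigma^{22})^{1/2}\mu$, $G=\Sigma_{11}^{-1/2}(\Sigma^{22})^{-1/2}$, and $H=(\Sigma^{22})^{-1/2}\Sigma^{21}(\Sigma^{22})^{-1/2}$. The matrix $G$ is invertible. With $|\cdot|$ the Euclidean norm, $|\theta|^2=m'\Lambda(\Delta)m$, where
\[
\Lambda(\Delta)=I_k+2\Delta A+\Delta^2W,\qquad A=(H+H')/2,\qquad W=G'G+H'H.
\]

Set $\Delta=\tan\eta$, where $\eta$ lies on the circle $\R/\pi\mathbb{Z}$. Let $P_\eta$ be the orthogonal projection onto the $k$-dimensional space
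\[
V_\eta=\{(\sin\eta\,Gm,\;\cos\eta\,m+\sin\eta\,Hm):m\in\R^k\}.
\]
The null hypothesis is $\theta\in V_0=\{0\}\times\R^k$. At $x=(s,t)$, twice the profile log-likelihood ratio is
\begin{equation}\label{eq:L}
L(\eta;x)=|P_\eta x|^2-|t|^2=|s|^2-|x-P_\eta x|^2 .
\end{equation}

\subsection{Conditional Tests}

A test is a measurable function $\phi:\R^{2k}\to[0,1]$. It is similar if $\E_\theta\phi=\alpha$ for all $\theta\in V_0$. Let $\E_S$ denote expectation over $S\sim N(0,I_k)$. Since $T$ is complete under the null, similarity is equivalent to $\E_S\phi(S,t)=\alpha$ for almost every $t$.

\begin{definition}
A test $\phi$ dominates $\phi^*$ if $\E_\theta\phi\leq\E_\theta\phi^*$ under $H_0$ and $\E_\theta\phi\geq\E_\theta\phi^*$ under $H_1$, with strict inequality for some $\theta$. A test is admissible if no test dominates it.
\end{definition}

Let $\Pi$ be a nonzero measure on $\R\setminus\{0\}$ such that
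\begin{equation}\label{eq:prior}
\int\frac{|\Delta|^{2-k}}{1+\Delta^2}\,\Pi(d\Delta)<\infty ,
\end{equation}
and consider the improper weight $w=\Pi(d\Delta)\times dm$. Let $\omega$ be the image of the measure $\det\Lambda(\Delta)^{-1/2}\,\Pi(d\Delta)$ under $\Delta\mapsto\eta$. Then $w$ is $\omega(d\eta)$ times Lebesgue measure on $V_\eta$. The ratio $\det\Lambda(\Delta)/(1+\Delta^2)^k$ is bounded away from zero and infinity, so (\ref{eq:prior}) is equivalent to
\begin{equation}\label{eq:omega}
\int|\sin\eta|^{2-k}\,\omega(d\eta)<\infty .
\end{equation}
In particular, $\omega$ is finite. The integrated likelihood statistic is
\[
IL(x)=\int e^{L(\eta;x)/2}\,\omega(d\eta).
\]
The test $\phi_\Pi$ rejects when $IL(s,t)>\kappa(t)$, where $\kappa(t)$ is the null $1-\alpha$ quantile of $IL(S,t)$. For $\eta\neq0$, $L$ is strictly convex in $s$, and hence so is $IL$. Thus $IL(S,t)$ has no atoms and $\phi_\Pi$ is similar. MSR's CIL test is the case $\Pi(d\Delta)=|\Delta|^{k-2}d\Delta$, which satisfies (\ref{eq:prior}) for every $k\geq2$.

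The likelihood ratio statistic is $\sigma(x)^2-|t|^2$, where
\[
\sigma(x)=\max_\eta|P_\eta x| .
\]
The CLR test $\phi_{CLR}$ therefore rejects when $\sigma(s,t)>c(t)$, where $c(t)$ is the null $1-\alpha$ quantile of $\sigma(S,t)$.

\section{Admissibility of the CIL Test}\label{sec:cil}

Because $w$ has infinite mass, we compare tests by integrating the difference between their power functions. We do so along the finite weights
\[
w_\varepsilon(d\theta)=\exp\Big\{-\frac{\varepsilon|\theta|^2}{2(1-\varepsilon)}\Big\}\,w(d\theta),\qquad 0<\varepsilon\leq 1/2,
\]
which increase to $w$ as $\varepsilon\downarrow0$.

\begin{theorem}\label{thm:cil}
Let $k\geq2$, $\Sigma$, and $\alpha$ be arbitrary, and let $\Pi$ satisfy (\ref{eq:prior}).

\noindent\emph{(i)} For every similar test $\phi$,
\[
\lim_{\varepsilon\downarrow0}\int(\E_\theta\phi_\Pi-\E_\theta\phi)\,w_\varepsilon(d\theta)
=\int\E_S\big[\,|\phi_\Pi(S,t)-\phi(S,t)|\,|IL(S,t)-\kappa(t)|\,\big]\,dt .
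\]
The limit is strictly positive, possibly infinite, unless $\phi=\phi_\Pi$ almost everywhere.

\noindent\emph{(ii)} The test $\phi_\Pi$ is admissible. In particular, the CIL test is admissible.

\noindent\emph{(iii)} For the CIL test, $\sup_\phi\int(\E_\theta\phi-\E_\theta\phi_\Pi)\,w_\varepsilon(d\theta)=O(\varepsilon^{1/2})$, where the supremum is over similar tests.
\end{theorem}

\noindent\textbf{Comments: 1.} The competitors in (ii) need not be similar or invariant. The result holds for each $\Sigma$, so it also holds when $\Sigma$ is treated as both data and parameter, as in MSR.

\textbf{2.} The weights in (i) and (iii) are not normalized. Their mass is of order $\varepsilon^{-k/2}$. For the corresponding probability weights, the CIL test is within $O(\varepsilon^{(k+1)/2})$ of the largest WAP among similar tests.

\textbf{3.} A flat prior on a normal mean gives an inadmissible estimator in three or more dimensions. No such threshold arises here. The factor $|\Delta|^{k-2}$, which MSR choose to obtain invariance, cancels the dependence of (\ref{eq:prior}) on $k$.

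\textbf{4.} For $k=2$, the theorem covers every proper prior on $\Delta\neq0$.

\section{Inadmissibility of the CLR Test}\label{sec:clr}

The CLR test is invariant by Propositions 3 and 4 of MSR. It also has the other property in their Theorem 3. Chernozhukov, Hansen, and Jansson (2009) prove this for homoskedastic errors, and the extension is routine.

\begin{proposition}\label{prop:limit}
The CLR test is the almost-everywhere limit of a sequence of WAP similar tests with proper weights.
\end{proposition}

Let $\K$ be the set of positive definite matrices of the form
\[
\Omega\otimes\Phi+J\otimes K,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $\Omega$ ($2\times2$) and $\Phi$ ($k\times k$) are symmetric positive definite and $K'=-K$. Equivalently, $\Sigma\in\K$ when the variance of the moment vector $R(1,-\beta)'$ is proportional to one fixed matrix as $\beta$ varies.

\begin{theorem}\label{thm:clr}
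Let $k\geq2$ and $\Sigma\notin\K$. For every $\alpha$ and $\beta_0$, there is a similar test $\phi$, equal to $\phi_{CLR}$ outside a compact set, such that
\[
\E_\theta\phi>\E_\theta\phi_{CLR}\qquad\text{whenever }\beta\neq\beta_0\text{ and }\mu\neq0 .
\]
Hence, the CLR test is inadmissible, even among similar tests.
\end{theorem}

\noindent\textbf{Comments: 1.} The set $\K$ has Lebesgue measure zero. With heteroskedastic but uncorrelated errors, the blocks of $\Sigma$ are symmetric, and the condition says only that $\Sigma$ is not a Kronecker product. The near-singular design in MSR's simulations is covered.

\textbf{2.} The acceptance region of the CLR test is convex for each $t$, as in the complete class of Matthes and Truax (1967). The improvement comes from combining changes at different values of $t$.

\textbf{3.} The test $\phi$ is randomized, and we do not claim that its power gain is numerically important. We use it to establish inadmissibility and do not propose it for applied work. The theorem does not say that CIL dominates CLR.

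\medskip

The proof rests on the following description of a corner. Call $\eta$ a \emph{maximizer} at $x\neq0$ if $|P_\eta x|=\sigma(x)$. Its \emph{direction} is the line in $\R^k$ spanned by the vector $m$ for which $P_\eta x=(\sin\eta\,Gm,\cos\eta\,m+\sin\eta\,Hm)$.

\begin{proposition}\label{prop:corner}
If $\Sigma\notin\K$, there is a point $x_*=(s_*,t_*)$ with $\sigma(x_*)=c(t_*)$ such that:

\noindent\emph{(i)} the maximizers at $x_*$ are nonzero, and their number is finite and at least two; and

\noindent\emph{(ii)} $c$ is differentiable at $t_*$, and $\nabla c(t_*)$ lies in none of their directions.
\end{proposition}

At such a corner, we can rearrange rejection probability at a scale $d$ while keeping the conditional size. This raises power unless the mean of $S$ exceeds $1/d$ in norm and points close to one of two particular rays. We repair that loss by a rearrangement at scale $d/2$ over a slightly larger set of values of $t$, and continue indefinitely. By (ii), each of the problematic alternatives gives exponentially more weight to the larger set.

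\section{Conclusion and Extensions}\label{sec:conc}

For almost every variance matrix, integrating the likelihood with MSR's weight gives an admissible test, and maximizing it does not. Both statements are exact in the normal model with known variance.

Two questions remain open. First, we do not settle admissibility of the CLR test for $\Sigma\in\K$, which includes homoskedastic errors. With homoskedastic errors the conditional acceptance regions are ellipsoids, so there are no corners to work with. Second, we do not know whether (\ref{eq:prior}) can be dropped. For $k\geq3$, it excludes priors whose density is continuous and positive at $\Delta=0$, such as the flat prior behind MSR's non-invariant CIL$_0$ test.

\appendix

\section{Proof of Theorem \ref{thm:cil}}

Constants denoted by $C$ do not depend on $\varepsilon$, $t$, or $\phi$.

\medskip\noindent\emph{Step 1: A bound on $L$.} Since $G$ is invertible, there is $\tau\in(0,1/2]$ such that $|u|\geq2\tau|\sin\eta||\nu|$ for all $\eta$ and all $(u,\nu)\in V_\eta$. Then $|u|+|t-\nu|\geq2\tau|\sin\eta||t|$, so
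\begin{equation}\label{eq:dist}
\operatorname{dist}((0,t),V_\eta)\geq\tau|t||\sin\eta| .
\end{equation}
It follows that $\tau^2|t|^2\sin^2\eta\leq2|x-P_\eta x|^2+2|s|^2$. By (\ref{eq:L}),
\begin{equation}\label{eq:Lbound}
L\leq|s|^2\qquad\text{and}\qquad L\leq2|s|^2-\tfrac12\tau^2|t|^2\sin^2\eta .
\end{equation}
Define
\[
U(x)=\int e^{L(\eta;x)/8}\,\omega(d\eta),\qquad h(t)=\int e^{-\tau^2|t|^2\sin^2\eta/16}\,\omega(d\eta).
\]
The second bound in (\ref{eq:Lbound}) gives $U\leq e^{|s|^2/4}h(t)$ and $IL\leq e^{|s|^2}h(t)$. Taking the expectation of the first inequality and the quantile of the second,
\begin{equation}\label{eq:h}
\E_SU(S,t)\leq Ch(t)\qquad\text{and}\qquad\kappa(t)\leq Ch(t).
\end{equation}

\noindent\emph{Step 2: The weighted power.} Let $IL_\varepsilon=\int e^{(1-\varepsilon)L/2}\,d\omega$. We have
\[
\int_{V_\eta}\exp\Big\{\theta'x-\frac{|\theta|^2}{2(1-\varepsilon)}\Big\}d\theta=\{2\pi(1-\varepsilon)\}^{k/2}e^{(1-\varepsilon)|P_\eta x|^2/2}.
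\]
Let $\phi$ be similar and $\psi=\phi_\Pi-\phi$. The measure $w_\varepsilon$ is finite, so Fubini's theorem gives
\begin{equation}\label{eq:wap}
\int\E_\theta\psi\,w_\varepsilon(d\theta)=(1-\varepsilon)^{k/2}\int e^{-\varepsilon|t|^2/2}\,\E_S\big[\psi\,(IL_\varepsilon-\kappa)\big]\,dt .
\end{equation}
We may subtract $\kappa(t)$ because $\E_S\psi(S,t)=0$ for almost every $t$.

\medskip\noindent\emph{Step 3: Comparing $IL_\varepsilon$ with $IL$.} If $L\geq0$, then $e^{(1-\varepsilon)L/2}\leq e^{L/2}$. If $L<0$, then
\[
e^{(1-\varepsilon)L/2}-e^{L/2}\leq\tfrac12\varepsilon|L|e^{L/4}\leq2\varepsilon e^{L/8}.
\]
Together with $L\leq|s|^2$, this yields $e^{-\varepsilon|s|^2/2}IL\leq IL_\varepsilon\leq IL+2\varepsilon U$. With $r=2U+\kappa|s|^2/2$, we obtain
\[
e^{-\varepsilon|s|^2/2}(IL-\kappa)-\varepsilon r\leq IL_\varepsilon-\kappa\leq IL-\kappa+\varepsilon r .
\]
Now $|\psi|\leq1$, with $\psi\geq0$ where $IL>\kappa$ and $\psi\leq0$ elsewhere. In both cases,
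\begin{equation}\label{eq:sandwich}
e^{-\varepsilon|s|^2/2}|\psi||IL-\kappa|-\varepsilon r\leq\psi\,(IL_\varepsilon-\kappa)\leq|\psi||IL-\kappa|+\varepsilon r .
\end{equation}
By (\ref{eq:h}), the contribution of $\varepsilon r$ to (\ref{eq:wap}) is at most
\begin{align}
C\varepsilon\int e^{-\varepsilon|t|^2/2}h(t)\,dt
&\leq C\int\frac{\varepsilon\,\omega(d\eta)}{(\varepsilon+\tau^2\sin^2\eta/8)^{k/2}}\notag\\
&\leq C\int\frac{\varepsilon}{\varepsilon+\tau^2\sin^2\eta/8}\,|\sin\eta|^{2-k}\,\omega(d\eta).\label{eq:error}
\end{align}
This tends to zero by (\ref{eq:omega}) and dominated convergence, since $\omega(\{0\})=0$.

\medskip\noindent\emph{Step 4: Conclusion.} The limit in (i) follows from (\ref{eq:wap})--(\ref{eq:error}) and monotone convergence. The set $\{IL=\kappa\}$ has measure zero, so the limit vanishes only if $\psi=0$ almost everywhere.

For (ii), suppose $\phi$ dominates $\phi_\Pi$. Power functions are continuous, and every null value of $\theta$ is a limit of alternatives. Hence $\E_\theta\phi=\alpha$ on $V_0$, so $\phi$ is similar. The integrals on the left of (i) are nonpositive. Therefore $\phi=\phi_\Pi$ almost everywhere, which contradicts domination.

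For (iii), (\ref{eq:sandwich}) shows that the supremum is bounded by (\ref{eq:error}). For the CIL test, $|\sin\eta|^{2-k}\omega(d\eta)$ has a bounded density, so (\ref{eq:error}) is $O(\varepsilon^{1/2})$. \qed

\section{Proofs for Section \ref{sec:clr}}

\subsection{Preliminaries}

For $x=(s,t)$, put $y=G's+H't$ and $z=y-2At$. For fixed $t$, the map $s\mapsto z$ is an affine bijection. For $\theta$ as in (\ref{eq:theta}), $\theta'x=m'(t+\Delta y)$. Hence $|P_\eta x|^2$ is the maximum over $m$ of $2m'(t+\Delta y)-m'\Lambda(\Delta)m$. The maximum is attained at
\begin{equation}\label{eq:mhat}
m=t+\Delta\Lambda(\Delta)^{-1}(z-\Delta Wt),
\end{equation}
and completing the square around $m=t$ gives
\[
L=2\Delta t'(z+At)-\Delta^2t'Wt+\Delta^2(z-\Delta Wt)'\Lambda(\Delta)^{-1}(z-\Delta Wt).
\]
Thus $L=L_1\Delta+L_2\Delta^2+L_3\Delta^3+O(\Delta^4)$, where
\begin{equation}\label{eq:taylor}
L_1=2t'(z+At)=2s'Gt,\qquad L_2=|z|^2-t'Wt,\qquad L_3=-2(z'Wt+z'Az).
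\end{equation}

\begin{lemma}\label{lem:c}
The null distribution of $\sigma(S,t)$ is continuous, with support $[|t|,\infty)$. The function $c$ is convex and $1$-Lipschitz, and $|t|<c(t)\leq|t|+c(0)$. As $|t|\to\infty$ through points of differentiability, $\nabla c(t)-t/|t|\to0$.
\end{lemma}

\begin{proof}
The function $\sigma$ is a norm and is $1$-Lipschitz. For fixed $t$, its minimum over $s$ is $|t|$. A minimizer must satisfy $s'Gt=0$ if $t\neq0$, and $s=0$ if $t=0$, so the minimizers form a null set. The other level sets are boundaries of convex sets, and so are null too. This proves the first claim and $c(t)>|t|$. The quantile inherits the Lipschitz property.

Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973). Hence $(t,v)\mapsto\Pr(\sigma(S,t)\leq v)$ is log-concave. The set where it is at least $1-\alpha$ is the epigraph of $c$, so $c$ is convex. Finally, $|\nabla c(t)|\leq1$ and $t'\nabla c(t)\geq c(t)-c(0)\geq|t|-c(0)$, which give the last claim.
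\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $w^\rho$ be the law of $\theta$ when $\eta$ is uniform and $\theta$ is uniform on the sphere of radius $\rho$ in $V_\eta$. By the Neyman--Pearson lemma given $T=t$, a WAP similar test rejects when $\rho^{-1}\log\int e^{\theta'x}w^\rho(d\theta)$ exceeds its conditional null quantile. This statistic converges to $\sigma(x)$ as $\rho\to\infty$. By the first claim of Lemma \ref{lem:c}, its quantile converges to $c(t)$. The tests therefore converge wherever $\sigma(x)\neq c(t)$, which is almost everywhere.
\end{proof}

\begin{lemma}\label{lem:dir}
Distinct maximizers at $x\neq0$ have distinct directions.
\end{lemma}

\begin{proof}
Suppose that both directions are spanned by $m$, and let $\theta_1,\theta_2$ be the two projections of $x$. They are distinct, because different spaces $V_\eta$ meet only at zero. Both lie in the plane spanned by $(Gm,Hm)$ and $(0,m)$, which is contained in $\bigcup_\eta V_\eta$. The projection $\bar\theta$ of $x$ onto this plane thus satisfies $|\bar\theta|\leq\sigma(x)=|\theta_i|$ and $\bar\theta'\theta_i=x'\theta_i=\sigma(x)^2$. This forces $\theta_1=\bar\theta=\theta_2$, a contradiction.
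\end{proof}

\begin{lemma}\label{lem:K}
If $A$ and $W$ are both multiples of $I_k$, then $\Sigma\in\K$.
\end{lemma}

\begin{proof}
We have $(\Sigma^{22})^{1/2}\Lambda(\Delta)(\Sigma^{22})^{1/2}=\Sigma^{22}+\Delta(\Sigma^{12}+\Sigma^{21})+\Delta^2\Sigma^{11}$. The assumption therefore gives $\Sigma_0^{-1}\in\K$. The set $\K$ is preserved by congruence with $g_2\otimes g_1$, for invertible $g_1$ and $g_2$, because $g_2Jg_2'=\det(g_2)J$. It remains to show that $\K$ is preserved by inversion. By congruence, we may take $\Omega=I_2$ and $\Phi=I_k$. Then
\[
(I_{2k}+J\otimes K)^{-1}=I_2\otimes(I_k+K^2)^{-1}-J\otimes K(I_k+K^2)^{-1}\in\K .\qedhere
\]
\end{proof}

\subsection{Existence of a Corner}

We first find a point at which the null value ties with another maximizer.

\begin{lemma}\label{lem:tie}
If $\Sigma\notin\K$, there is a point $x_0=(s_0,t_0)$ with $\sigma(x_0)=|t_0|=1$ at which $L_1=0$, $L_2<0$, some maximizer is nonzero, and $z$ is not a multiple of $t_0$.
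\end{lemma}

\begin{proof}
Let $t,n$ be orthonormal. Write $A_{tn}=t'An$, and similarly for the other entries of $A$ and $W$. Since $W_{tt}>|Ht|^2\geq A_{tt}^2$, the number $\varrho=(W_{tt}-A_{tt}^2)^{1/2}$ is positive. Let $s_1$ be the value of $s$ for which $z=-A_{tt}t+\varrho n$. By (\ref{eq:taylor}), at $(s_1,t)$ we have $L_1=L_2=0$ and
\[
-L_3/2=\varrho\,(W_{tn}-2A_{tt}A_{tn})+\varrho^2(A_{nn}-A_{tt}).
\]
Suppose this vanishes for all orthonormal pairs. Replacing $n$ by $-n$ shows that both terms vanish. The second term makes $A$ a multiple of $I_k$, and the first then does the same for $W$. By Lemma \ref{lem:K}, this is impossible. So $L_3\neq0$ on a nonempty open set of pairs. Take a pair in this set.

On the hyperplane $\{s:L_1=0\}$, the ratio $L(\eta;s,t)/\sin^2\eta$ extends to a continuous function of $(\eta,s)$, with value $L_2$ at $\eta=0$. Its maximum $\Psi(s)$ over $\eta$ is continuous. We have $\Psi(0)<0$ by (\ref{eq:dist}), and $\Psi(s_1)>0$ because $L_3\neq0$. Hence $\Psi(s_0)=0$ at some $s_0$ strictly between $0$ and $s_1$. As $L_2$ is convex in $s$, negative at $0$, and zero at $s_1$, it is negative at $s_0$. Thus $\sigma(s_0,t)=1$, and some maximizer $\eta_1$ is nonzero. It remains to choose the pair so that $z$ at $(s_0,t)$ is not a multiple of $t$. Only one point of the hyperplane fails this condition, namely the one with $z=-A_{tt}t$.

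If $k\geq3$, fix $t$ and vary $n$. This gives infinitely many points $s_1$. They lie on distinct rays from $0$, since each ray contains at most one zero of $L_2$. The resulting points $s_0$ are distinct, so one of them works.

Let $k=2$, and suppose $z=-A_{tt}t$ at $x_0=(s_0,t)$, so that $y=2At-A_{tt}t$. Let $\theta\in V_\eta$ correspond to $m=\xi t+n$, with $\xi\in\R$. Direct calculation gives
\[
|\theta|^2-(\theta'x_0)^2=(\cos\eta+A_{nn}\sin\eta)^2+Q(\xi)\sin^2\eta,
\]
where
\[
Q(\xi)=\varrho^2\xi^2+2(W_{tn}-2A_{tt}A_{tn})\xi+W_{nn}-4A_{tn}^2-A_{nn}^2 .
\]
Because $\sigma(x_0)=1$, the left side is nonnegative for all $\eta$ and $\xi$. Hence $Q\geq0$. The maximizer $0$ has direction spanned by $t$. By Lemma \ref{lem:dir}, the direction of $\eta_1$ is spanned by some $\xi t+n$, and $Q$ vanishes at that $\xi$. So $Q$ has a double root:
\begin{equation}\label{eq:disc}
(W_{tt}-A_{tt}^2)(W_{nn}-4A_{tn}^2-A_{nn}^2)-(W_{tn}-2A_{tt}A_{tn})^2=0 .
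\end{equation}
Let $A$ have eigenvalues $a_0\pm a_1$, and write $t=(\cos\vartheta,\sin\vartheta)'$ in an eigenbasis. Then $A_{tt}=a_0+a_1\cos2\vartheta$, $A_{nn}=a_0-a_1\cos2\vartheta$, and $A_{tn}=\pm a_1\sin2\vartheta$. The left side of (\ref{eq:disc}) is $a_1^4\cos^42\vartheta$ plus a trigonometric polynomial of degree at most three in $2\vartheta$. If $a_1=0$, it equals $\det(W-a_0^2I_2)>0$. In either case, (\ref{eq:disc}) holds for only finitely many $t$, and we can avoid them within our open set of pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corner}]
Take $x_0$ from Lemma \ref{lem:tie}. Since $L_1=0$ and $L_2<0$ there, we can choose a small closed arc $I$ centered at $0$ and a neighborhood $\mathcal N$ of $x_0$ with the following property. For $x\in\mathcal N$, $L(\cdot;x)$ is strictly concave on $I$ and attains its maximum over $I$ at an interior point $\hat\eta(x)$. This point is continuous in $x$ and has the sign of $L_1$.

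Let $\sigma_I$ and $\sigma_O$ be the maxima of $|P_\eta x|$ over $I$ and over the closure of its complement. Both are convex. On $\mathcal N$, $\sigma_I\geq|t|$, with equality exactly when $L_1=0$. Moreover, $\sigma_O(0,t_0)<1=\sigma_O(s_0,t_0)$. By convexity,
\begin{equation}\label{eq:sign}
\sigma_O(\lambda s_0,t_0)-1\ \text{ has the sign of }\ \lambda-1,\qquad\lambda>0 .
\end{equation}

The convex function $c$ is differentiable almost everywhere. Choose points of differentiability $r_jt_j$, $j\geq1$, with $|t_j|=1$, $t_j\to t_0$, and $r_j\to\infty$. By Lemma \ref{lem:c}, $c_j=c(r_jt_j)/r_j$ exceeds $1$ and tends to $1$, and $g_j=\nabla c(r_jt_j)\to t_0$.

Let $\tilde s_j$ be the projection of $s_0$ onto the orthogonal complement of $Gt_j$, so that $\tilde s_j\to s_0$. For small $\delta>0$ and large $j$, the points
\[
(\lambda\tilde s_j+\xi Gt_j,\;t_j),\qquad|\lambda-1|\leq\delta,\quad|\xi|\leq\delta,
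\]
lie in $\mathcal N$ and have $L_1=2\xi|Gt_j|^2$. At these points, $\sigma_I$ is convex in $\xi$, equals $1$ at $\xi=0$, and exceeds $1$ otherwise. For each fixed $\xi\neq0$, it is bounded away from $1$ uniformly in $\lambda$ and large $j$. So, for large $j$, the equation $\sigma_I=c_j$ has exactly one positive and one negative solution $\xi_j^{\pm}(\lambda)$. These solutions are continuous in $\lambda$ and tend to zero uniformly. By (\ref{eq:sign}), $\sigma_O-c_j$ changes sign along each of the two curves for large $j$. Letting $\delta$ decrease slowly with $j$, we obtain points $x_j^\pm=(s_j^\pm,t_j)\to x_0$ with
\[
\sigma_I(x_j^\pm)=\sigma_O(x_j^\pm)=c_j,\qquad\hat\eta(x_j^-)<0<\hat\eta(x_j^+).
\]

Each of these points has at least two maximizers. None is zero, because $c_j>1$. There are finitely many, because $L$ is analytic and nonconstant in $\eta$.

Maximizers other than $\hat\eta(x_j^\pm)$ can accumulate only at nonzero maximizers at $x_0$. By Lemma \ref{lem:dir}, the limiting directions do not contain $t_0$. Hence, for large $j$, the directions of these other maximizers do not contain $g_j$.

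By (\ref{eq:mhat}), the direction of $\hat\eta(x_j^\pm)$ is spanned by $t_j+\tan\hat\eta(x_j^\pm)\,(z_0+o(1))$, where $z_0$ is the value of $z$ at $x_0$. Since $z_0$ is not a multiple of $t_0$ and the two angles have opposite signs, these two directions differ for large $j$. At most one contains $g_j\neq0$. Choose a sign for which the direction does not contain $g_j$, and set $x_*=r_jx_j^\pm$.
\end{proof}

\subsection{The Acceptance Region Near the Corner}

The next lemma shows that, on a ball of values of $t$, the acceptance region is locally close to a translate of one fixed wedge.

\begin{lemma}\label{lem:wedge}
Let $\Sigma\notin\K$. There are linearly independent $u_1,u_2\in\R^k$ and a $k\times k$ matrix $\Gamma$ with
\begin{equation}\label{eq:trans}
(HG^{-1}+\Gamma')u_i\notin\operatorname{span}(G^{-1}u_i),\qquad i=1,2,
\end{equation}
and with the following property. For every $\delta>0$, there are a closed ball $B\subset\R^k$, a map $\bar s:B\to\R^k$, and $\bar d>0$ such that, for $t,\tilde t\in B$ and $|\xi|\leq\bar d$,
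\begin{align}
|\bar s(\tilde t)-\bar s(t)-\Gamma(\tilde t-t)|&\leq\delta|\tilde t-t|,\label{eq:lin}\\
|\sigma(\bar s(t)+\xi,t)-c(t)-\max(u_1'\xi,u_2'\xi)|&\leq\delta|\xi| .\label{eq:wedge}
\end{align}
\end{lemma}

\begin{proof}
A map $F$ is strictly differentiable at $x_*$ if $F(x)-F(\tilde x)=DF(x_*)(x-\tilde x)+o(|x-\tilde x|)$ as $x,\tilde x\to x_*$. We use two standard facts. A finite convex function is strictly differentiable wherever it is differentiable, because nearby subgradients converge to the gradient (Rockafellar, 1970, Sections 24--25). A map that is strictly differentiable at a point, with invertible derivative, has a local inverse that is strictly differentiable at the image point (Dontchev and Rockafellar, 2009, Chapter 1).

Take $x_*$ from Proposition \ref{prop:corner}, with maximizers $\eta_1,\dots,\eta_q$, and let $g=\nabla c(t_*)$. Put $\theta_i=(u_i,\nu_i)=P_{\eta_i}x_*/\sigma(x_*)$. The vector $G^{-1}u_i$ spans the direction of $\eta_i$. By Lemma \ref{lem:dir}, the $u_i$ are pairwise linearly independent.

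Choose disjoint closed arcs around the $\eta_i$, and let $\sigma_i$ be the maximum of $|P_\eta x|$ over the $i$-th arc. This is the support function of a compact set of unit vectors, among which $\theta_i$ is the only one maximizing $\theta'x_*$. So $\sigma_i$ is differentiable at $x_*$ with gradient $\theta_i$. Near $x_*$, we have $\sigma-c=\max_iF_i$, where $F_i(s,t)=\sigma_i(s,t)-c(t)$. Each $F_i$ vanishes at $x_*$ and is strictly differentiable there, with gradient $\zeta_i=\theta_i-(0,g)$.

Relabel so that $[\theta_1,\theta_2]$ is an edge of the convex hull of the $\theta_i$. They are distinct unit vectors, so this edge contains no other $\theta_i$. Hence some $v_0$ satisfies $\theta_1'v_0=\theta_2'v_0>\theta_i'v_0$ for all $i\geq3$. The number $\zeta_i'x_*=c(t_*)-g't_*$ does not depend on $i$, and is positive by Lemma \ref{lem:c}. Subtracting a multiple of $x_*$ from $v_0$, we obtain $v$ with $\zeta_1'v=\zeta_2'v=0>\zeta_i'v$ for all $i\geq3$.

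Choose a basis $e_1,\dots,e_k$ of $\R^k$ such that
\begin{equation}\label{eq:basis}
u_i'e_l=1\{i=l\},\qquad i=1,2,\quad l=1,\dots,k,
\end{equation}
and write $s=\sum_ls^le_l$. Apply the inverse function theorem to $x\mapsto(F_1,F_2,s^3,\dots,s^k,t)$. Near $x_*$, the set $\{F_1=F_2=0\}$ is the graph of a function of $(s^3,\dots,s^k,t)$ that is strictly differentiable at the base point. Along this graph, the derivative of $s$ with respect to $t$ is
\[
\Gamma=-e_1(\nu_1-g)'-e_2(\nu_2-g)' .
\]
The graph contains points $x_*+\lambda v+o(\lambda)$ as $\lambda\downarrow0$. At these points, $F_i<0$ for all $i\geq3$. Given $\delta$, take one of them close enough to $x_*$, and hold its coordinates $s^3,\dots,s^k$ fixed. Let $t$ vary in a small ball $B$ around its $t$-component. The graph then defines $\bar s(t)$, and $\sigma-c=\max(F_1,F_2)$ on a neighborhood of the points $(\bar s(t),t)$. Strict differentiability gives (\ref{eq:lin}) and (\ref{eq:wedge}).

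Finally, $\Gamma'u_i=g-\nu_i$ and $\nu_i=(H+\cot\eta_i\,I_k)G^{-1}u_i$. So $(HG^{-1}+\Gamma')u_i=g-\cot\eta_i\,G^{-1}u_i$, and (\ref{eq:trans}) follows from Proposition \ref{prop:corner}(ii).
\end{proof}

We now construct the rearrangement for the wedge itself.

\begin{lemma}\label{lem:chi}
Let $u_1,u_2$ be linearly independent, and let $\mathcal D$ be an open cone containing both. There are $\gamma>0$ and a bounded, compactly supported, measurable function $\chi$ on $\R^k$ such that:

\noindent\emph{(i)} $\max(u_1'\xi,u_2'\xi)\leq-\gamma$ where $\chi(\xi)>0$, and $\max(u_1'\xi,u_2'\xi)\geq\gamma$ where $\chi(\xi)<0$; and

\noindent\emph{(ii)} $p(v)=\int e^{v'\xi}\chi(\xi)\,d\xi$ vanishes at $v=0$, and is positive at every $v\neq0$ with $|v|\leq1$ or $v\notin\mathcal D$.
\end{lemma}

\begin{proof}
Take a basis as in (\ref{eq:basis}), and write $v_l=v'e_l$. For $i=1,2$ and each $l\neq3-i$, place mass $1/(2k-2)$ at each of the two points $-e_i\pm e_l$. Place mass $-1$ at each of
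\[
\ell_1=-e_1+4\gamma(e_2-e_1)\qquad\text{and}\qquad\ell_2=-e_2-4\gamma(e_2-e_1).
\]
For every $\gamma\geq0$, this signed measure has total mass zero and first moment zero. Let $p_\gamma$ be its moment generating function. Then
\[
p_0(v)=\frac1{k-1}\sum_{i=1}^2e^{-v_i}\sum_{l\neq3-i}(\cosh v_l-1),
\]
which is positive for $v\neq0$ and has a positive definite Hessian at zero. Since $p_\gamma$ and its gradient vanish at zero, continuity of the Hessian in $(v,\gamma)$ gives $p_\gamma>0$ on a fixed punctured neighborhood of zero for all small $\gamma$.

The maximum of $v'\xi$ over the positive atoms is
\[
\bar h(v)=\max_{i=1,2}\Big(-v_i+\max_{l\neq3-i}|v_l|\Big).
\]
If $\bar h(v)\leq-v_1$, then $v_l=0$ for all $l\neq2$ and $v_2\geq0$, so $v$ is a nonnegative multiple of $u_2$. The same holds with the indices exchanged. By compactness of the set of unit vectors outside $\mathcal D$, there is $\tau_1>0$ such that $\bar h(v)-\max_iv'\ell_i\geq\tau_1|v|$ for all $v\notin\mathcal D$ and all small $\gamma$. For such $v$,
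\[
p_\gamma(v)\geq e^{\bar h(v)}\Big\{\frac1{2k-2}-2e^{-\tau_1|v|}\Big\}.
\]
This is positive when $|v|\geq\bar v$, for some $\bar v\geq1$ that does not depend on $\gamma$. On the remaining compact annulus with outer radius $\bar v$, $p_\gamma\to p_0>0$ uniformly. So $p_\gamma$ has the properties in (ii) for small $\gamma>0$.

Let $\chi$ be the convolution of the signed measure with the uniform density on $\{\sum_l\xi^le_l:-3\gamma\leq\xi^l\leq-\gamma\}$. This multiplies $p_\gamma$ by a positive function, so (ii) holds. The positive atoms satisfy $\max_iu_i'\xi\leq0$, and the negative atoms satisfy $\max_iu_i'\xi=4\gamma$. Hence (i) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clr}}

\noindent\emph{Step 1: Choice of constants.} Take $u_1,u_2,\Gamma$ from Lemma \ref{lem:wedge}. By (\ref{eq:trans}), there are an open cone $\mathcal D$ containing $u_1,u_2$ and a constant $\tau_2>0$ such that
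\[
\operatorname{dist}\big((HG^{-1}+\Gamma')u,\;\operatorname{span}(G^{-1}u)\big)\geq2\tau_2|u|,\qquad u\in\mathcal D .
\]
By (\ref{eq:theta}), an alternative $\theta=(u,\nu)$ with $\mu\neq0$ has $u\neq0$ and $\nu=HG^{-1}u+\Delta^{-1}G^{-1}u$. Therefore,
\begin{equation}\label{eq:slope}
|\nu+\Gamma'u|\geq2\tau_2|u|\qquad\text{for every alternative with }u\in\mathcal D .
\end{equation}
Take $\chi,p,\gamma$ from Lemma \ref{lem:chi} for this cone, and let $\chi$ vanish outside the ball of radius $r_\chi$. Then $|p(v)|\leq Ce^{r_\chi|v|}$, with $C=\int|\chi|$. Fix $\delta<\min(\tau_2,\gamma/r_\chi)$, and take $B,\bar s,\bar d$ from Lemma \ref{lem:wedge}. Let $r_B$ be the radius of $B$. For $j\geq0$, let $B_j$ be the concentric ball of radius $r_B(1-2^{-j-1})$.

Let $p_*>0$ be the minimum of $p$ on $\{1/2\leq|v|\leq1\}$. Choose $d\in(0,\bar d/r_\chi]$ so small that $D=\tau_2r_B/(4d)-r_\chi$ is positive and
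\begin{equation}\label{eq:small}
C\sum_{i=1}^\infty2^{(k+1)i}\exp(-2^{i-1}D)<p_* .
\end{equation}
Put $d_j=2^{-j}d$.

\medskip\noindent\emph{Step 2: The test.} Define
\[
\psi(s,t)=C_0\,e^{(|s|^2+|t|^2)/2}\sum_{j=0}^\infty2^{-j}\,1\{t\in B_j\}\,\chi\Big(\frac{s-\bar s(t)}{d_j}\Big).
\]
This function is bounded and compactly supported, so $|\psi|\leq1$ for a small constant $C_0>0$. By (\ref{eq:wedge}), Lemma \ref{lem:chi}(i), and $\delta r_\chi<\gamma$, each summand can be positive only where $\sigma(s,t)<c(t)$, and negative only where $\sigma(s,t)>c(t)$. Hence $\phi=\phi_{CLR}+\psi$ takes values in $[0,1]$. Since $\int\chi=0$, we have $\E_S\psi(S,t)=0$ for every $t$. So $\phi$ is similar.

For $\theta=(u,\nu)$, integrating term by term gives
\begin{equation}\label{eq:gain}
\E_\theta\psi=\frac{C_0d^k}{(2\pi)^k}\,e^{-|\theta|^2/2}\sum_{j=0}^\infty2^{-(k+1)j}M_j\,p(d_ju),\qquad M_j=\int_{B_j}e^{u'\bar s(t)+\nu't}\,dt .
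\end{equation}

\noindent\emph{Step 3: The power gain.} Let $\theta$ be an alternative with $u\neq0$. If $u\notin\mathcal D$ or $d|u|\leq1$, every term in (\ref{eq:gain}) is positive by Lemma \ref{lem:chi}(ii).

Suppose instead that $u\in\mathcal D$ and $d|u|>1$. Translate $B_j$ by the distance $r_B2^{-j-2}$ in the direction of $\nu+\Gamma'u$. The translate lies in $B_{j+1}$. By (\ref{eq:lin}) and (\ref{eq:slope}), the exponent $u'\bar s(t)+\nu't$ increases by at least $\tau_2|u|r_B2^{-j-2}=(D+r_\chi)d_j|u|$. Thus,
\[
M_{j+1}\geq M_j\exp\{(D+r_\chi)d_j|u|\} .
\]
Let $N\geq1$ be the first index with $d_N|u|\leq1$. Then $p(d_Nu)\geq p_*$, and the terms with $j>N$ are positive. For $j=N-i$ with $1\leq i\leq N$, we have $d_j|u|>2^{i-1}$ and $M_{j+1}\leq M_N$. It follows that
\[
M_j\,|p(d_ju)|\leq CM_N\exp(-Dd_j|u|)\leq CM_N\exp(-2^{i-1}D).
\]
The sum in (\ref{eq:gain}) is therefore at least
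\[
2^{-(k+1)N}M_N\Big\{p_*-C\sum_{i=1}^N2^{(k+1)i}\exp(-2^{i-1}D)\Big\},
\]
which is positive by (\ref{eq:small}). Hence $\E_\theta\phi>\E_\theta\phi_{CLR}$. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{3pt}

\hspace*{-1.5em}Andrews, I., and A. Mikusheva (2016): ``Conditional Inference with a Functional Nuisance Parameter,'' \emph{Econometrica}, 84, 1571--1612.

Andrews, I., and A. Mikusheva (2022a): ``Optimal Decision Rules for Weak GMM,'' \emph{Econometrica}, 90, 715--748.

Andrews, I., and A. Mikusheva (2022b): ``GMM is Inadmissible Under Weak Identification,'' arXiv:2204.12462.

Birnbaum, A. (1955): ``Characterizations of Complete Classes of Tests of Some Multiparametric Hypotheses, with Applications to Likelihood Ratio Tests,'' \emph{Annals of Mathematical Statistics}, 26, 21--36.

Blyth, C. R. (1951): ``On Minimax Statistical Decision Procedures and Their Admissibility,'' \emph{Annals of Mathematical Statistics}, 22, 22--42.

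Chernozhukov, V., C. Hansen, and M. Jansson (2009): ``Admissible Invariant Similar Tests for Instrumental Variables Regression,'' \emph{Econometric Theory}, 25, 806--818.

Dontchev, A. L., and R. T. Rockafellar (2009): \emph{Implicit Functions and Solution Mappings}. Springer.

Matthes, T. K., and D. R. Truax (1967): ``Tests of Composite Hypotheses for the Multivariate Exponential Family,'' \emph{Annals of Mathematical Statistics}, 38, 681--697.

Montiel Olea, J. L. (2020): ``Admissible, Similar Tests: A Characterization,'' \emph{Econometric Theory}, 36, 347--366.

Moreira, H., and M. J. Moreira (2013): ``Contributions to the Theory of Optimal Tests,'' working paper, FGV/EPGE.

Moreira, H., and M. J. Moreira (2019): ``Optimal Two-Sided Tests for Instrumental Variables Regression with Heteroskedastic and Autocorrelated Errors,'' \emph{Journal of Econometrics}, 213, 398--433.

Moreira, M. J. (2003): ``A Conditional Likelihood Ratio Test for Structural Models,'' \emph{Econometrica}, 71, 1027--1048.

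Moreira, M. J., G. Ridder, and M. Sharifvaghefi (2026): ``Power Bounds and Efficiency Loss for Asymptotically Optimal Tests in IV Regression,'' arXiv:2603.21004.

Moreira, M. J., M. Sharifvaghefi, and G. Ridder (2020): ``Optimal Invariant Tests in an Instrumental Variables Regression With Heteroskedastic and Autocorrelated Errors,'' arXiv:2008.13042; see also arXiv:1705.00231.

Pr\'ekopa, A. (1973): ``On Logarithmic Concave Measures and Functions,'' \emph{Acta Scientiarum Mathematicarum}, 34, 335--343.

Rockafellar, R. T. (1970): \emph{Convex Analysis}. Princeton University Press.

Stein, C. (1956): ``The Admissibility of Hotelling's $T^2$-Test,'' \emph{Annals of Mathematical Statistics}, 27, 616--623.

\endgroup

\end{document}
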